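# Nonperturbative Suppression of Quantum Corrections inside the Vainshtein Radius

Claude

*Autonomous unpublished manuscript*

## Abstract

We use convexity in order to bound the exact effective action of the cubic Galileon theory, defined at finite cutoff by a Euclidean path integral over stable configurations. For any strength of the vacuum coupling, and uniformly in the volume, we prove that the full quantum correction to the two-point function is suppressed by $(r/r_V)^3$ below the Vainshtein radius $r_V$. This power is optimal, and the one-loop term becomes asymptotically exact in the range $1/\Lambda\ll r\ll r_V$.

## 1 Introduction

Theories with derivative interactions are often used on backgrounds for which the nonrenormalizable terms dominate. This makes sense only if the background keeps the quantum corrections small. A calculation at fixed loop order cannot decide the issue, because the vacuum is strongly coupled at the cutoff and the screened region is surrounded by this vacuum.

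We address the problem in the cubic Galileon theory [1], with Euclidean action

$$
S[\pi]=\int d^4x\left\{\frac12(\partial\pi)^2-\frac\nu2(\partial\pi)^2\Box\pi\right\},\qquad \nu>0. \tag{1}
$$

Its second variation is $S''(h,h)=\int G_{\mu\nu}\partial_\mu h\,\partial_\nu h$, where

$$
G[\pi]=1+H[\pi],\qquad H_{\mu\nu}[\pi]=2\nu\left(\partial_\mu\partial_\nu\pi-\delta_{\mu\nu}\Box\pi\right). \tag{2}
$$

A point source generates the solution

$$
\partial_r\pi_{cl}=\frac{r}{4\nu}(1-\sigma),\qquad \sigma=\sqrt{1+r_V^3/r^3}, \tag{3}
$$

which realizes the Vainshtein mechanism [2]. The angular, temporal and radial eigenvalues of $G[\pi_{cl}]$ are $Z$, $Z+(\sigma-1)/2$ and $\sigma$, with

$$
Z(r)=\frac{\sigma^2+3}{4\sigma}\ \ge\ \max\left\{\frac{\sqrt3}{2},\ \frac14\left(\frac{r_V}{r}\right)^{3/2}\right\}. \tag{4}
$$

All of them lie between $Z$ and $4Z$.

Nicolis and Rattazzi [3] argued that a large $Z$ raises the strong-coupling scale to $\nu^{-1/3}Z^{1/2}$. Brouzakis and Tetradis [4] took into account the position dependence of $Z$ and showed that the one-loop divergences are suppressed for $r\ll r_V$. Their analysis was extended to classicalons in ref. [5], while the one-loop divergences on a general background were obtained in closed form in ref. [6].

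The strongest results beyond one loop rely on the exact renormalization group. De Rham and Ribeiro [7] argued, through a derivative expansion developed mainly for $P(X)$ theories, that all loops become negligible at large $Z$. Padilla and Saltas [8] found that the flow freezes, within a truncation and for a background with constant $\Box\pi$. Steinwachs [9] showed that the couplings do not run within the Galileon truncation. To our knowledge, no bound on the untruncated effective action has been proven, and the error of the one-loop approximation has not been controlled.

In this work we establish both. The action (1) is unbounded below, so that a nonperturbative statement requires a definition of the path integral. We integrate over the configurations with positive kinetic matrix. This restriction does not refer to any background and has no effect at any order of perturbation theory. Let $\Gamma=S+Q$ be the resulting effective action, $\Gamma_1$ the one-loop part of $Q$, and $\Lambda$ the cutoff. On the background (3) we obtain

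$$
|Q''(h,h)|\le C\nu^2\Lambda^4\int d^4x\left(\frac{r+\Lambda^{-1}}{r_V}\right)^{3}|\partial\partial h|^2 \tag{5}
$$

for every smooth perturbation $h$ of compact support. If $h$ varies slowly on the cutoff scale and is supported in $r_1\le r\le r_2$, with $\Lambda^{-1}\ll r_1$ and $r_2\le r_V$, we also obtain

$$
\left|\frac{Q''(h,h)}{\Gamma_1''(h,h)}-1\right|\le C\left[\left(\frac{r_2}{r_V}\right)^{9/4}+(\Lambda r_1)^{-\alpha/2}\right], \tag{6}
$$

with a numerical exponent $\alpha>0$. The constant $C$ is independent of the volume and of $r_V$, and the coupling $\nu\Lambda^3$ need not be small. Both results follow from estimates that hold for backgrounds without any symmetry.

The basic observation is that $G$ is affine in $\pi$. The stable configurations therefore form a convex set on which $S$ is convex, a structure familiar from the theory of Hessian equations [10]. This allows the use of the Brascamp–Lieb inequality [11], in the spirit of the work on gradient models in statistical mechanics [12]. The additional difficulty here is that the convexity is a priori only of order one. Its enhancement by the factor $Z$ must be derived.

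In section 2 we define the path integral and recover perturbation theory. In section 3 we bound the exact quantum corrections on a general background. In section 4 we estimate the contribution beyond one loop. In section 5 we apply the results to the Vainshtein solution. Section 6 contains our conclusions.

## 2 The path integral

We divide a bounded region of spacetime into finitely many cubic cells $c$, with sides $a_c$. The fluctuation $\xi$ belongs to a linear space $V$ of $C^2$ functions that vanish outside this region. On each cell they are polynomials of degree at most three in each coordinate. The standard choice is a uniform mesh with $a_c=1/\Lambda$, and $V$ spanned by the cubic B-splines supported in a box.

The background $\pi$ is any field with locally integrable second derivatives for which there are numbers $Z_c$ such that

$$
G[\pi](x)\ge Z_c\ge \tfrac34\qquad\text{for } x\in c. \tag{7}
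$$

Let $P_c$ be the space of vector fields on $c$ whose components are polynomials of the above type, with the $L^2(c)$ scalar product. Its dimension is $N=4^5$. For $\eta\in V$ we write $q_c(\eta)=\partial\eta|_c\in P_c$. We define symmetric $N\times N$ matrices through

$$
y\cdot M_c\,y'=\int_c y\,G[\pi]\,y',\qquad y\cdot B_c(h)\,y'=\int_c y\,H[h]\,y', \tag{8}
$$

for $y,y'\in P_c$. In particular, $M_c\ge Z_c$. Scaling and the equivalence of norms on polynomials give

$$
\|B_c(h)\|^2\le C\frac{\nu^2}{a_c^4}\int_c|\partial\partial h|^2,\qquad 
\frac{\nu^2}{a_c^4}\int_c|\partial\partial \eta|^2\le C\gamma_c^2\,|q_c(\eta)|^2, \tag{9}
$$

for any $h\in C^2$ and $\eta\in V$. Here $\gamma_c=\nu/a_c^3$ is the vacuum coupling at the cutoff. We abbreviate $q_c=q_c(\xi)$ and $L_c=B_c(\xi)$. The kinetic matrix of the total field $\pi+\xi$ in the cell is then $M_c+L_c$, and we denote its lowest eigenvalue by $m_c$.

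The unstable configurations are removed by a smooth, log-concave weight $0\le\omega\le1$ with bounded derivatives, which satisfies

$$
\omega(M)=1\ \text{ for } M\ge\tfrac12,\qquad \omega(M)=0\ \text{ unless } M>\tfrac14. \tag{10}
$$

An example is the convolution of the indicator function of $\{M\ge 3/8\}$ with a smooth log-concave bump of radius $1/8$. We include the factor $\prod_c\omega(M_c+L_c)^4$ in the measure. It is local and Galilean invariant, and depends only on the total field.

We set $u=-4\log\omega$ and $U=\sum_cu(M_c+L_c)$. We also equip $V$ with the scalar product

$$
(\eta,\eta')=S''(\eta,\eta')=\sum_c q_c(\eta)\cdot M_c\,q_c(\eta'),\qquad |\eta|^2=(\eta,\eta). \tag{11}
$$

The term of $S[\pi+\xi]$ linear in $\xi$ can be absorbed in the source $j$. The usual Legendre transform then gives $\Gamma=S+Q$, with

$$
Q[\pi]=-\min_j\,\log\int_V d\xi\,e^{-I},\qquad 
I=\frac12|\xi|^2+\frac16\sum_c q_c\cdot L_c\,q_c+U-j(\xi). \tag{12}
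$$

The domain $K\subset V$ on which $U$ is finite is open and convex, and contains the origin. It is also bounded. Otherwise it would contain a ray along some $\eta\neq0$, so that $B_c(\eta)\ge0$ for all $c$. For a constant vector $e$ we have $\sum_c e\cdot B_c(\eta)e=0$, because $H[\eta]$ is a total derivative. It follows that $B_c(\eta)e=0$. As $H[\eta]e\in P_c$, this implies $H[\eta]=0$ and therefore $\eta=0$.

As a result, the integral in eq. (12) converges and the minimum is attained at a unique $j$. We denote averages in the corresponding probability measure $\mu\propto e^{-I}$ by $\langle\cdot\rangle$. The minimum condition is $\langle\xi\rangle=0$.

For arbitrary $h,h'$ we define

$$
U'(h)=\sum_c u_c'\big(B_c(h)\big),\qquad U''(h,h')=\sum_c u_c''\big(B_c(h),B_c(h')\big), \tag{13}
$$

where the derivatives of $u$ are evaluated at $M_c+L_c$. The form $U''$ is nonnegative. The integral $\int\partial\eta\,H[\xi]\,\partial\eta'$ is symmetric in its three arguments, as it is the third variation of $S$. The Hessian of $I$ is therefore

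$$
I''(\eta,\eta')=\sum_c q_c(\eta)\cdot(M_c+L_c)\,q_c(\eta')+U''(\eta,\eta'). \tag{14}
$$

It is positive definite on $K$, so that $\mu$ is log-concave.

Perturbation theory is recovered by replacing $S$ with $S/\hbar$ and applying Laplace's method at fixed $V$. The weight equals one near the unique minimum $\xi=0$. The asymptotic series of $Q$ thus consists of the one-particle-irreducible diagrams of the action (1), with internal lines in $V$, and is independent of $\omega$. Its first term is $\Gamma_1=\frac12{\rm tr}_V\log S''$. For a given perturbation $h$ we write $B_c=B_c(h)$ and define a symmetric operator $b$ on $V$ through $(\eta,b\eta')=\sum_c q_c(\eta)\cdot B_c\,q_c(\eta')$. Then

$$
\Gamma_1''(h,h)=-\tfrac12\,{\rm tr}\,b^2. \tag{15}
$$

The exact counterpart of this relation follows by replacing $M_c$ with $M_c+tB_c$ in eq. (12). At $t=0$ we have $\partial_tI=F+U'(h)$, with $F=\frac12(\xi,b\xi)$, and $\partial_t^2I=U''(h,h)$. Let $W(t,j)$ be the logarithm of the integral. The second derivative of its minimum over $j$ is $W_{tt}-W_{tj}W_{jj}^{-1}W_{jt}$. Here $W_{tt}={\rm Var}\,\partial_tI-\langle\partial_t^2I\rangle$, and the last term subtracts the variance of the linear regression of $\partial_tI$ on $\xi$. We obtain

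$$
Q'(h)=\langle F+U'(h)\rangle,\qquad 
Q''(h,h)=\langle U''(h,h)\rangle-\Big\langle\big[\Pi\big(F+U'(h)\big)\big]^2\Big\rangle, \tag{16}
$$

where $\Pi$ projects in $L^2(\mu)$ onto the orthogonal complement of the affine functions of $\xi$. The dependence of $Q$ on $\pi$ only through $\partial\partial\pi$ reflects the nonrenormalization theorem of ref. [13].

## 3 The effect of the background

The coupling suggested by ref. [3] is

$$
g_c=\gamma_c\,Z_c^{-3/2}. \tag{17}
$$

We assume that each cell satisfies at least one of the conditions

$$
\text{(a)}\quad\gamma_c\le\gamma_*,\qquad\qquad\text{(b)}\quad g_c\log(2+Z_c)\le g_0. \tag{18}
$$

The number $\gamma_*$ is arbitrary, while $g_0$ is a small numerical constant fixed below. Condition (a) allows a strongly coupled vacuum. Condition (b) allows the cutoff to reach the scale $\nu^{-1/3}Z^{1/2}$, up to a constant and a logarithm.

In the following $C$ and $\kappa$ denote positive constants that may change from line to line. They depend at most on $\gamma_*$ and $\omega$, and not on the mesh, the volume or the background. In particular, $g_c\le C$.

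We need four known properties of log-concave measures:

- Marginals of log-concave densities are log-concave [14].
- For a probability density $\propto e^{-I}$ on an open convex set, with $I''>0$, every smooth square-integrable $\Phi$ obeys ${\rm Var}\,\Phi\le\langle d\Phi\cdot(I'')^{-1}d\Phi\rangle$ [11].
- Every seminorm $Y(\xi)$ obeys $\mu\big(Y>t\langle Y^2\rangle^{1/2}\big)\le Ce^{-\kappa t}$, with numerical constants [15]. Consequently, $\langle Y^n\rangle^{1/n}\le Cn\langle Y^2\rangle^{1/2}$.
- A log-concave probability density $f$ on $\mathbb R^n$ with mean zero obeys $\sup f\le e^nf(0)$ [16].

Suppose that the differential of $\Phi$ has the form $d\Phi(\eta)=\sum_c y_c\cdot q_c(\eta)+U''(k,\eta)$, where $y_c$ and $k$ may depend on $\xi$. The Cauchy–Schwarz inequality, eq. (14) and the second property give

$$
{\rm Var}\,\Phi\le\Big\langle\sum_c y_c\cdot(M_c+L_c)^{-1}y_c+U''(k,k)\Big\rangle. \tag{19}
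$$

No propagator appears on the right-hand side. This is the reason why the bounds are local and uniform in the volume. Since $M_c\le M_c+L_c+\|L_c\|$, we also have

$$
(M_c+L_c)^{-1}\le\rho_cM_c^{-1}\le\frac{\rho_c}{Z_c},\qquad \rho_c=1+\frac{\|L_c\|}{m_c}. \tag{20}
$$

We first show that the fluctuations rarely destroy the large kinetic term. We concentrate on one cell and drop its index. Let $s^2=\langle|q|^2\rangle$, and let $E$ be the event $\|L\|>Z/6$. Applying eq. (19) to the components of $q$ gives $s^2\le N\langle1/m\rangle$. We have $m>1/4$ always, and $m\ge5Z/6$ outside $E$. Moreover, $\|L\|\le C\gamma|q|$ by eq. (9). Therefore

$$
s^2\le4N,\qquad s^2\le N\left(\frac{6}{5Z}+4\mu(E)\right),\qquad \mu(E)\le C\exp\left(-\frac{\kappa Z}{\gamma s}\right), \tag{21}
$$

with numerical constants. We claim that these inequalities imply

$$
s^2\le\frac CZ,\qquad \mu(E)\le C\left(\frac gZ\right)^8. \tag{22}
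$$

In case (a), the first and third inequalities give $\mu(E)\le C(\gamma/Z)^{20}\le C\gamma_*^{12}(g/Z)^8$. The second one then bounds $s^2$.

In case (b), suppose for the moment that $Zs^2\le3N$. Then

$$
\mu(E)\le Ce^{-\kappa/g}\le Ce^{-\kappa/(2g)}(2+Z)^{-\kappa/(2g_0)}\le C(g/Z)^8,
$$

provided that $g_0\le\kappa/16$. As $g\le g_0$, we can choose $g_0$ so small that $4\mu(E)\le4/(5Z)$. The second inequality of (21) then gives $Zs^2\le2N$. This means that $Zs^2$ cannot lie in the interval $(2N,3N]$.

We now deform the background to $\pi-tx^2/(12\nu)$, with $t\ge0$. This adds $t$ to $G$ and to $Z$, and preserves condition (b). The source $j$, and hence $s$, is continuous in $t$ by the implicit function theorem. For large $t$ the inequalities (21) give $(Z+t)s^2\le2N$ directly. The forbidden interval cannot be crossed, so that the same bound holds at $t=0$. This proves eq. (22).

It follows that $\langle\|L\|^8\rangle\le C(gZ)^8$. We have $\rho\le6/5$ outside $E$, and $\rho\le1+4\|L\|$ always. The Cauchy–Schwarz inequality and eq. (22) give

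$$
\langle\rho^4\,\mathbf 1_E\rangle\le Cg^4,\qquad\langle\rho^4\rangle\le C. \tag{23}
$$

We next estimate the derivatives of $u$, which diverge at the boundary of $K$. They satisfy $\|u'\|^4+\|u''\|^2\le C\omega^{-4}$. They vanish unless $m<1/2$, which requires $\|L\|>Z/3$ because $Z\ge3/4$.

The matrix $L$ is a linear function of $q$. Let $f$ be the density of $q$ on its range, whose dimension is at most $N$. We can write $f=\omega^4\tilde f$, where $\tilde f$ is the marginal of the measure on $K$ with the weight of this one cell removed. Both $f$ and $\tilde f$ are log-concave.

If $\tilde f(q)>0$, then $M+L(q)>1/4$ and therefore $M+L(q/2)>1/2$. This shows that $\tilde f=f$ at $q/2$, as well as at the origin. Log-concavity and the fourth property give

$$
\tilde f(q)\le\frac{f(q/2)^2}{f(0)}\le e^Nf(q/2).
$$

The integral of $\tilde f$ over $\|L\|>Z/3$ is thus at most $(2e)^N\mu(E)$, and we conclude that

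$$
\big\langle\|u'\|^4+\|u''\|^2\big\rangle\le C(g/Z)^8. \tag{24}
$$

We can now bound the effective action. Viewing $a$, $Z$ and $g$ as piecewise constant functions, we define

$$
\mathcal N(h)=\nu^2\int d^4x\,\frac{|\partial\partial h|^2}{a^4Z^2},\qquad \lambda_c=\frac{\|B_c\|^2}{Z_c^2}, \tag{25}
$$

with the integral extending over the cells. According to eq. (9), $\sum_c\lambda_c\le C\mathcal N(h)$.

The subtracted term in the expression (16) for $Q''$ lies between zero and the variance of $F+U'(h)$. We bound this variance through eq. (19), with $y_c=B_cq_c$ and $k=h$. The terms involving $U''$ cancel in the lower bound, leaving

$$
-\sum_c\frac{\|B_c\|^2}{Z_c}\langle\rho_c|q_c|^2\rangle\ \le\ Q''(h,h)\ \le\ \langle U''(h,h)\rangle\ \le\ C\sum_cg_c^2\lambda_c. \tag{26}
$$

The last step uses eq. (24). Eqs. (22) and (23) give $\langle\rho_c|q_c|^2\rangle\le C/Z_c$. The first variation is bounded directly through eqs. (16), (22) and (24).

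We arrive at our first main result. For every background and mesh that satisfy (7) and (18),

$$
\boxed{\ |Q'(h)|\le C\nu\int d^4x\,\frac{|\partial\partial h|}{a^4Z},\qquad |Q''(h,h)|\le C\,\mathcal N(h).\ } \tag{27}
$$

Three consequences are immediate:

- Only the values of $Z$ on the support of $h$ enter. Strong coupling elsewhere cannot spoil the suppression, and no assumption about the gradients of $G$ is needed.
- All orders in the perturbation are controlled. If eq. (7) holds for both $\pi$ and $\pi+h$, it holds on the segment between them. Taylor's formula then gives $|Q[\pi+h]-Q[\pi]-Q'(h)|\le C\mathcal N(h)$.
- For $h\in V$, eq. (9) gives $|\Gamma''(h,h)-S''(h,h)|\le C\int g^2\,G_{\mu\nu}\partial_\mu h\,\partial_\nu h$. The exact inverse propagator is classical up to a local relative error of order $g^2$, for all modes up to the cutoff. Through case (b), this establishes the raised strong-coupling scale of ref. [3] for the theory (12), up to a logarithm.

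## 4 Beyond one loop

We now compare $Q''$ with eq. (15). The difference depends on the coupling throughout the region explored by the loop. In order to quantify this, we define a positive operator $w$ on $V$ and fields $p_{ck}\in V$, with $k=1,\dots,N$, through

$$
[\eta]^2\equiv(\eta,w\eta)=\sum_cg_c^2Z_c|q_c(\eta)|^2,\qquad (p_{ck},\eta)=\sqrt{Z_c}\;q_{ck}(\eta). \tag{28}
$$

Here $q_{ck}$ are the components of $q_c$ in an orthonormal basis. The field $p_{ck}$ is the classical linear response to a neutral source in the cell $c$. We have $|p_{ck}|\le1$ and $[\eta]\le C|\eta|$. The relevant averaged coupling and the associated norm are

$$
\hat g_c^2=g_c^2+\sum_k[p_{ck}]^2,\qquad 
\hat{\mathcal N}(h)=\nu^2\int d^4x\,\hat g^2\,\frac{|\partial\partial h|^2}{a^4Z^2}\le C\mathcal N(h). \tag{29}
$$

They are determined by the classical background alone.

The Cauchy–Schwarz inequality gives $|b\eta|^2\le\sum_{c,k}\lambda_c(p_{ck},\eta)^2$. Taking the trace of this operator inequality, with and without a factor $w$, we find

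$$
{\rm tr}\,b^2\le C\mathcal N,\qquad {\rm tr}\,(bwb)\le C\hat{\mathcal N}. \tag{30}
$$

Eq. (19) with $y_c=M_cq_c(\eta)$, combined with eqs. (20) and (23), shows that $\langle(\xi,\eta)^2\rangle\le C|\eta|^2$. The vector field $v=\frac12b\xi$ therefore satisfies

$$
\langle|v|^2\rangle\le C\mathcal N,\qquad\langle[v]^2\rangle\le C\hat{\mathcal N}. \tag{31}
$$

Our tool is the Schwinger–Dyson identity for a vector field $\eta(\xi)$,

$$
\big\langle\Phi\,\big(I'(\eta)-{\rm div}\,\eta\big)\big\rangle=\langle d\Phi(\eta)\rangle. \tag{32}
$$

There are no boundary terms in our applications. The measure contains the fourth power of each weight, while $\Phi$ contains at most three inverse powers.

We isolate the non-Gaussian part of the field equation by defining $R(\eta)=I'(\eta)-(\xi,\eta)$. For fixed $\eta$ it has zero mean, and

$$
dR(\eta)(\eta')=\sum_cL_cq_c(\eta)\cdot q_c(\eta')+U''(\eta,\eta'). \tag{33}
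$$

If $\eta$ is either fixed or linear in $\xi$, the third property of section 3 gives $\langle|q_c(\eta)|^4\rangle^{1/2}\le C\langle|q_c(\eta)|^2\rangle$. Hölder's inequality, the moment bound on $L_c$ and eqs. (9), (23), (24) then give

$$
T(\eta)\equiv\Big\langle\sum_c\frac{\rho_c\|L_c\|^2}{Z_c}|q_c(\eta)|^2+U''(\eta,\eta)\Big\rangle\le C\langle[\eta]^2\rangle. \tag{34}
$$

For fixed $\eta$ we have

$$
\langle R(\eta)^2\rangle\le C[\eta]^2,\qquad\langle R(\eta)^4\rangle\le C|\eta|^4. \tag{35}
$$

The first bound follows from eqs. (19), (33) and (34). For the second, eq. (32) gives $\langle I'(\eta)^4\rangle=3\langle I'(\eta)^2I''(\eta,\eta)\rangle$, so that $\langle I'(\eta)^4\rangle\le9\langle I''(\eta,\eta)^2\rangle$. This is at most $C|\eta|^4$, by the triangle inequality in eq. (14) and the moment bounds on $L_c$ and $u_c''$. The fourth moment of $(\xi,\eta)$ obeys the same bound.

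Consider now the quantity

$$
D=I'(v)-{\rm div}\,v=F+R(v)-\tfrac12{\rm tr}\,b. \tag{36}
$$

Since $\langle v\rangle=0$, eq. (32) shows that $D$ is orthogonal to all affine functions of $\xi$. Therefore

$$
\Pi\big(F+U'(h)\big)=D+\Pi\big(U'(h)-R(v)\big). \tag{37}
$$

We shall show that the first term reproduces the one-loop result and that the second is small.

Two applications of eq. (32) give $\langle D^2\rangle=\langle I''(v,v)\rangle+\frac14{\rm tr}\,b^2$. A further one, with $\Phi=1$ and $\eta=b^2\xi$, gives ${\rm tr}\,b^2=4\langle|v|^2\rangle+\langle R(b^2\xi)\rangle$. Combining them we obtain

$$
\langle D^2\rangle-\tfrac12{\rm tr}\,b^2=\big\langle I''(v,v)-|v|^2\big\rangle-\tfrac14\langle R(b^2\xi)\rangle. \tag{38}
$$

By eq. (14), the first term on the right is bounded in absolute value by $T(v)^{1/2}\langle|v|^2\rangle^{1/2}+T(v)$. In the second we write $R(b^2\xi)=\sum_iR(be_i)\,(be_i,\xi)$, with $e_i$ an orthonormal basis of $V$. By eq. (35), its average is bounded by $C\,({\rm tr}\,bwb)^{1/2}({\rm tr}\,b^2)^{1/2}$. Eqs. (30), (31) and (34) now give

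$$
\big|\langle D^2\rangle-\tfrac12{\rm tr}\,b^2\big|\le C\sqrt{\mathcal N\hat{\mathcal N}}. \tag{39}
$$

In particular, $\langle D^2\rangle\le C\mathcal N$.

For the second term of eq. (37) we define $\zeta\in V$ through $(\zeta,\eta)=R(\eta)$, so that $q_{ck}(\zeta)=Z_c^{-1/2}R(p_{ck})$. The differential of $R(v)$ is given by eq. (33), plus a term $\frac12(\zeta,b\eta')$ from the variation of $v$. It has the form required in eq. (19), with $y_c=L_cq_c(v)+\frac12B_cq_c(\zeta)$ and $k=v$. Hence

$$
{\rm Var}\,R(v)\le2T(v)+\tfrac12\sum_{c,k}\lambda_c\big\langle\rho_cR(p_{ck})^2\big\rangle. \tag{40}
$$

We split the last average according to whether $E_c$ occurs. Eqs. (23) and (35) give

$$
\big\langle\rho_cR(p_{ck})^2\big\rangle\le\tfrac65\big\langle R(p_{ck})^2\big\rangle+\langle\rho_c^2\mathbf 1_{E_c}\rangle^{1/2}\big\langle R(p_{ck})^4\big\rangle^{1/2}\le C\hat g_c^2.
$$

It follows that ${\rm Var}\,R(v)\le C\hat{\mathcal N}$. Finally, eqs. (19) and (26) give ${\rm Var}\,U'(h)\le\langle U''(h,h)\rangle\le C\hat{\mathcal N}$.

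Substituting eq. (37) in eq. (16) and using these estimates, we arrive at our second main result. Under the assumptions (7) and (18),

$$
\boxed{\ \big|Q''(h,h)-\Gamma_1''(h,h)\big|\le C\sqrt{\mathcal N(h)\,\hat{\mathcal N}(h)}.\ } \tag{41}
$$

The left-hand side contains all higher loops and all nonperturbative effects, including the entire dependence on $\omega$. Its bound is smaller than that of eq. (27) by a factor $\hat g$.

## 5 The Vainshtein region

We now specialize to the background (3) and the uniform mesh with $a=1/\Lambda$. Eq. (4) shows that (7) holds, with $Z_c$ the infimum of $Z(r)$ in the cell. The singularity of $G$ at the origin is integrable. Condition (a) holds with $\gamma_*=\nu\Lambda^3$, and eq. (27) immediately gives eq. (5).

For eq. (6) we need an upper bound on $\hat g$ and a lower bound on the one-loop term. Consider a cell $c$ at a radius $r$, with $a\ll r\le r_V$. We assume that the box contains the cube $Y$ of side $r/2$ centered on it. Within $Y$ the eigenvalues of $G$ are comparable to $Z(r)$, up to numerical factors.

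We show that little of the energy of $p=p_{ck}$ lies outside $Y$, by adapting the hole-filling method of ref. [17]. Let $Y_n$ be the cube of $(2n+1)^4$ cells centered on $c$. Let $\mathcal E(n)\le1$ be the integral of $\partial p\,G\,\partial p$ outside $Y_n$.

We expand $p=\sum_ip_i\beta_i$ in B-splines. For $n\ge8$ and $Y_{2n}\subset Y$ we define

$$
\tilde p=\sum_i\chi_i\,(p_i-\bar p)\,\beta_i\in V.
$$

Here $\bar p$ is the mean of the coefficients of the splines that meet the shell $Y_{2n}\setminus Y_n$. The numbers $\chi_i\in[0,1]$ equal one for the splines that meet $Y_n$, and vanish for those not supported in $Y_{2n}$. They differ by at most $C/n$ between neighbors.

The splines sum to one, so that $\partial\tilde p=\partial p$ in $Y_n$. Eq. (28) then gives $(p,\tilde p-p)=0$, and therefore $|p|\le|\tilde p|$. Subtracting the common contribution of $Y_n$, we find

$$
\mathcal E(n)\le\int_{Y_{2n}\setminus Y_n}\partial\tilde p\,G\,\partial\tilde p\le C\big(\mathcal E(n)-\mathcal E(2n)\big). \tag{42}
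$$

For the last step, note that the integral of $(\partial p)^2$ over a cell is comparable to $a^2\sum(p_i-p_{i'})^2$, summed over the neighboring splines that meet the cell. The reason is that both quadratic forms vanish precisely on constants. The same holds for $\tilde p$, whose coefficient differences are at most $|p_i-p_{i'}|+Cn^{-1}|p_i-\bar p|$. The second contribution is controlled by the discrete Poincaré inequality on the shell, $\sum(p_i-\bar p)^2\le Cn^2\sum(p_i-p_{i'})^2$.

Eq. (42) states that $\mathcal E(2n)\le(1-1/C)\,\mathcal E(n)$, with a numerical $C$. Iteration gives $\mathcal E(n)\le Cn^{-\alpha}$ for some $\alpha>0$. In the sum (28) we use $g^2\le C(r/r_V)^{9/2}$ inside $Y$ and $g\le C$ outside it. The result is

$$
\hat g_c^2\le C\left[\left(\frac r{r_V}\right)^{9/2}+(\Lambda r)^{-\alpha}\right]. \tag{43}
$$

The second term bounds the whole influence of the strongly coupled exterior.

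We turn to the lower bound. In units with $a=1$, the autocorrelation function of a B-spline $\beta$ is $\prod_\mu A(x_\mu)$, where $A$ is the centered B-spline of degree seven. This function is positive on $(-4,4)$ and satisfies $A'(0)=0$, $A''(0)<0$, $A'(1)\ne0$ and $A''(3)>0$. Consider the tensors

$$
\Theta_{\mu\nu}(n)=\int d^4x\;\partial_\mu\beta(x)\,\partial_\nu\beta(x-n)=-\partial_\mu\partial_\nu\prod_\rho A(n_\rho).
$$

- For $n=0$ we obtain a positive multiple of the identity.
- For $n=3e_\mu$ the tensor is diagonal, with a negative $\mu\mu$ entry and three equal positive ones.
- For $n=e_\mu+e_\nu$, with $\mu\neq\nu$, the $\mu\nu$ and $\nu\mu$ entries are nonzero and the other off-diagonal entries vanish.

These eleven tensors span the symmetric matrices. So do the tensors $\int\partial_\mu\eta\,\partial_\nu\eta=2\Theta_{\mu\nu}(0)+2\Theta_{\mu\nu}(n)$ of the functions $\eta=\beta(x)+\beta(x-n)$. For any constant symmetric matrix $H$, one of these functions therefore satisfies $|\int\partial\eta\,H\,\partial\eta|\ge\kappa\|H\|\int(\partial\eta)^2$.

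We cover the support of $h$ with non-overlapping blocks of $8^4$ cells. In each block we choose such an $\eta$, adapted to the value of $H[h]$ at the point where $|\partial\partial h|$ is largest. These functions have disjoint supports, so that ${\rm tr}\,b^2\ge\sum(\eta,b\eta)^2/|\eta|^4$. The variation of $H[h]$ within a block is at most $C\nu a\sup|\partial^3h|$. We obtain

$$
-\Gamma_1''(h,h)\ge\nu^2\sum_{\rm blocks}\frac1{Z^2}\Big(\kappa\sup|\partial\partial h|^2-Ca^2\sup|\partial^3h|^2\Big). \tag{44}
$$

We call $h$ slowly varying if the sum of the negative terms is at most half the sum of the positive ones. This holds for any fixed smooth profile whose width is much larger than $a$ and at most of order $r$. For such perturbations $-\Gamma_1''(h,h)\ge\kappa\mathcal N(h)$. Dividing eq. (41) by this bound and using eq. (43) proves eq. (6).

In particular, when $r_2/r_V$ and $1/(\Lambda r_1)$ are sufficiently small, the exact correction for slowly varying $h$ satisfies

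$$
\boxed{\ \kappa\,\nu^2\Lambda^4\int d^4x\,\frac{r^3}{r_V^3}|\partial\partial h|^2\ \le\ -Q''(h,h)\ \le\ C\,\nu^2\Lambda^4\int d^4x\,\frac{r^3}{r_V^3}|\partial\partial h|^2.\ } \tag{45}
$$

This fixes its sign and shows that the exponent in eq. (5) cannot be improved.

The quartic divergence computed in ref. [4] carries the factor $(r/r_V)^6$. The difference is due to the regulator. The proper-time cutoff employed there retains the momenta with $G_{\mu\nu}k_\mu k_\nu\lesssim\Lambda^2$, which corresponds to cells of size $\sqrt Z/\Lambda$. For any mesh with $a_c\ge\sqrt{Z_c}/\Lambda$, condition (a) holds and eq. (27) becomes

$$
|Q''(h,h)|\le C\nu^2\Lambda^4\int d^4x\;Z^{-4}\,|\partial\partial h|^2. \tag{46}
$$

Wherever the cells are small compared to $r$, this is the $(r/r_V)^6$ law, now valid for the exact effective action. Eq. (45) shows that three of the six powers are dynamical. The other three result from the reduced number of modes.

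We can also fix the source instead of the mean field. Setting $j=0$ in eq. (12) couples the quantum theory to the same point source that generates $\pi_{cl}$. The convex function $U$ is minimal at the origin, so that $U'(\xi)\ge0$. Therefore

$$
I'(\xi)=\tfrac12|\xi|^2+\tfrac12\sum_cq_c\cdot(M_c+L_c)\,q_c+U'(\xi)\ge\tfrac12|\xi|^2.
$$

Eq. (32), which holds for any $j$, gives $\langle|\xi|^2\rangle_{j=0}\le2\dim V$. For a box of spatial side $\ell$, the dimension per unit time is at most $\Lambda^4\ell^3$. On a shell between $r$ and $2r\le r_V$ inside the box we have $|\partial\pi_{cl}|\ge\kappa rZ/\nu$. Integrating over the shell and over time, we find

$$
\frac{\big\langle\int(\partial\xi)^2\big\rangle_{j=0}}{\int(\partial\pi_{cl})^2}\le C\,\frac{(\nu\Lambda^3)^2\,(\ell/r_V)^3}{(\Lambda r_V)^{3/2}(\Lambda r)^{1/2}}. \tag{47}
$$

Unlike the previous bounds, this one is not uniform in the volume. It nevertheless shows that, for $\Lambda r_V\gg1$ and $\Lambda r\geq1$, the screened force is classical in mean square even in boxes much larger than $r_V$.

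## 6 Conclusions

The suppression found at one loop in ref. [4] is a property of the complete path integral over stable configurations. On any background obeying (7) and (18), the exact quantum correction is bounded locally through the lowest eigenvalue of the kinetic matrix, as in eq. (27). Inside the Vainshtein radius the bound is saturated, and everything beyond one loop is parametrically smaller. No expansion in loops, fields or derivatives is involved, and the exterior may be strongly coupled.

The results concern the Euclidean theory with a finite cutoff, and do not imply the existence of a continuum limit. The restriction to stable configurations is part of the definition of this theory, so that a possible decay into unstable ones is not described. The constants have not been optimized and are too crude for numerical use. Moreover, we have considered only the fluctuations of $\pi$. The heavy fields of a UV completion may add operators to the bare action that affect screening [8,18], and our bounds do not constrain them.

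The proof made essential use of the fact that $G$ is affine in the field. For the quartic and quintic Galileons this is no longer true, and the kinetic matrix can be strongly anisotropic. The extension of the bounds to these theories remains open.
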